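\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Stab}{\operatorname{Stab}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
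\newtheorem{eg}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
\title{On the Tits alternative for autoequivalences\\ of K3 and Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a projective K3 surface whose algebraic Mukai lattice has no two roots with product $1$. We show that every group of autoequivalences of $\Db(X)$ is virtually polycyclic or contains a non-abelian free group. This covers infinitely many families in each Picard rank up to ten, and gives the same result for very general Enriques surfaces. The result is obtained by forgetting the root hyperplanes of the period domain one at a time.
\end{abstract}

\section{Introduction}
Let $X$ be a complex projective K3 surface of Picard rank $\rho$. The dynamical study of $\Aut\Db(X)$, initiated in \cite{DHKK}, is guided by an analogy with mapping class groups. Much of it concerns one autoequivalence at a time. For instance, Fan \cite{Fan} uses categorical entropy to show that no nonzero power of a $\bP$-twist is conjugate to a standard autoequivalence. On a K3 surface, the $\bP$-twists are the squares of spherical twists \cite{HT}. They belong to the subgroup
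$$
\Aut^0\Db(X)\subseteq\Aut\Db(X)
$$
of autoequivalences acting trivially on $H^*(X,\bZ)$.

The next question is what \emph{groups} of autoequivalences can look like. For mapping class groups, the basic answer is the \emph{Tits alternative} of Ivanov and McCarthy \cite{Iva,McC}: as for linear groups in characteristic zero \cite{Tits}, every subgroup is virtually solvable or contains the free group $F_2$. Oguiso \cite{Ogu} proved a Tits alternative for birational automorphisms of projective hyperk\"ahler manifolds, using their action on cohomology. That method gives no information on $\Aut^0\Db(X)$. When $\rho=1$, Bayer and Bridgeland \cite{BB} showed that $\Aut^0\Db(X)$ is the product of $\bZ$ and a free group, and the alternative follows. To our knowledge, it was not known for any K3 surface with $\rho\geq2$.

Let $N=\bZ\oplus\NS(X)\oplus\bZ$ be the algebraic Mukai lattice. A \emph{root} is a class $\delta\in N$ with $\delta^2=-2$. We consider the following condition:
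\begin{equation}\tag{O}\label{O}
\text{there are no roots }\delta,\delta'\in N\text{ with }(\delta,\delta')=1.
\end{equation}
It holds whenever $\rho=1$, and for infinitely many N\'eron--Severi lattices of each rank $\rho\leq10$. Examples are very general surfaces of degree $(2,2,2)$ in $(\bP^1)^3$, and K3 covers of very general Enriques surfaces; see Section~\ref{subsec:O}.

\begin{thm}\label{thm:Tits}
Let $X$ be a K3 surface satisfying Condition~\eqref{O}, or a very general Enriques surface. Then every subgroup of $\Aut\Db(X)$ either is virtually polycyclic or contains $F_2$.
\end{thm}

The subgroup is not assumed to be finitely generated. In particular, every amenable group of autoequivalences is finitely presented, and every torsion group of autoequivalences is finite. The main content of the theorem concerns $\Aut^0\Db(X)$, where we obtain a more precise statement.

\begin{thm}\label{thm:Torelli}
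Let $X$ be a K3 surface satisfying Condition~\eqref{O}, and let $G\subseteq\Aut^0\Db(X)$ be a subgroup.
\begin{enumerate}
\item If $G$ does not contain $F_2$, then $G$ is poly-$\bZ$ of Hirsch length at most $\rho+1$.
\item If $G$ is nontrivial and finitely generated, then $G$ surjects onto $\bZ$.
\end{enumerate}
\end{thm}

Let $\bD$ be the period domain of $N$, and let $P$ be the fundamental group of the complement of the root hyperplanes in $\bD$. Condition~\eqref{O} says that these hyperplanes meet at right angles. The proof has three steps:
\begin{enumerate}
\item\label{step:free} Every nontrivial element of $P$ is detected by finitely many hyperplanes. Forgetting one hyperplane from a finite arrangement gives a homomorphism whose kernel embeds in an inverse limit of free groups. This yields the alternative for $P$.
\item\label{step:inj} The mass of an object is convex along geodesics in the completed universal cover of the hyperplane complement. Hence $P\times\bZ$ acts faithfully on $\Db(X)$.
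\item\label{step:surj} For $\Phi\in\Aut^0\Db(X)$ and very general $x\in X$, the mass of $\Phi(\cO_x)$ has infimum zero on this cover. Hence $P\times\bZ$ is all of $\Aut^0\Db(X)$.
\end{enumerate}

Step~\ref{step:free} rests on Allcock's curvature theorem for orthogonal arrangements \cite{All}; see also \cite{ACT}. It is modeled on forgetting strands of pure braids, as in \cite{LM}, and is close in spirit to Gromov's rotation families \cite{Gro}.

Steps~\ref{step:inj} and \ref{step:surj} establish Bridgeland's conjecture \cite[Conjecture~1.2]{Bri} under Condition~\eqref{O}. The idea of using convexity of mass on the completed cover comes from Fan, Lee and Li \cite{FLL}. They prove convexity away from the boundary, and announce it across the boundary for all K3 surfaces. Ouchi \cite{Ouc} reports proposed proofs of both halves of the conjecture. Since these arguments are not contained in \cite{FLL,Ouc}, we prove the case that we need, without claiming priority for its statement.

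We do not settle the Tits alternative for arbitrary K3 surfaces. Without Condition~\eqref{O}, the covers associated with subarrangements need not be nonpositively curved, and Step~\ref{step:free} breaks down.

\medskip
\noindent\textbf{Convention.}
We work over $\bC$. The Mukai pairing satisfies $(v(E),v(F))=-\chi(E,F)$, and we put $e=v(\cO_x)=(0,0,1)$. We abbreviate Harder--Narasimhan to HN. The \emph{stable factors} of an object are the Jordan--H\"older factors of its HN factors, counted with multiplicity. From now on, $X$ is a K3 surface satisfying Condition~\eqref{O}, except in Example~\ref{eg:O}.

\section{Preliminaries}

\subsection{The period domain and stability conditions}
Let $\bD$ be the component of the space of oriented positive planes in $N_\bR$ that contains $\langle\Re\exp(\ii\omega),\Im\exp(\ii\omega)\rangle$ for $\omega$ ample. Since $\bD$ is contractible, we can choose an oriented orthonormal basis $(f_1,f_2)$ of each $p\in\bD$, depending smoothly on $p$. Put
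$$
\Omega_p=f_1+\ii f_2,\qquad Z_p=(\Omega_p,-),\qquad
\langle v,v'\rangle=-(v,\overline{v'})\quad\text{for }v,v'\in N_\bC.
$$
The Hermitian form $\langle-,-\rangle$ is positive on $p^\perp_\bC$, where we write $|\cdot|$ for its norm. Evaluation on $\Omega_p$ identifies $T_p\bD=\Hom(p,p^\perp)$ with $p^\perp_\bC$. The resulting metric is the symmetric one, so $\bD$ is a Hadamard manifold. If $v^\perp$ denotes the component of $v\in N$ in $p^\perp$, then
\begin{equation}\label{eq:norm}
|Z_p(v)|^2=v^2+|v^\perp|^2 .
\end{equation}
The function $p\mapsto|Z_p(v)|$ is geodesically convex \cite[Lemma~2.4]{FLL}.

The \emph{root hyperplanes} $H_\delta=\{p:Z_p(\delta)=0\}$ form a locally finite family of totally geodesic complex hypersurfaces. Let $\bD^\circ$ be their complement, $M$ its universal cover, and $P=\pi_1(\bD^\circ)$. Bridgeland's domain $\mathcal P_0^+\subseteq N_\bC$ of central charges is the bundle of oriented frames over $\bD^\circ$. Thus $\mathcal P_0^+\cong\bD^\circ\times\mathrm{GL}_2^+(\bR)$.

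We use the following facts about the distinguished component $\Stab^\dagger(X)$.

\begin{thm}\label{thm:known}
Let $\sigma\in\Stab^\dagger(X)$.
\begin{enumerate}
\item\label{k:cover} The map $\Stab^\dagger(X)\to\mathcal P_0^+$ is a Galois covering. Its group is the subgroup of $\Aut^0\Db(X)$ preserving $\Stab^\dagger(X)$. See \cite[Theorem~1.1]{Bri}.
\item\label{k:geom} Let $B,\omega\in\NS(X)_\bR$, with $\omega$ ample and $\omega^2>2$. Some point of $\Stab^\dagger(X)$ has central charge $\exp(B+\ii\omega)$, and its stable objects of class $e$ are the even shifts of skyscraper sheaves. See \cite[Sections~6, 10 and 11]{Bri}.
\item\label{k:exist} Every nonzero $v\in N$ with $v^2\geq-2$ is the class of a $\sigma$-semistable object. See \cite[Theorem~2.15]{BM} for generic $\sigma$; the general case follows because semistability is closed.
\item\label{k:Mukai} If $\Hom^*(E,E)\cong\Hom^*(\cO_x,\cO_x)$, then at most one stable factor of $E$ is not spherical. See \cite[Proposition~2.9]{HMS}.
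\item\label{k:hom} For each $R$, the numbers $\dim\Hom(E,F)$ are bounded as $E,F$ range over objects of $\sigma$-mass at most $R$. See \cite[Proposition~3.8]{Ouc}.
\end{enumerate}
\end{thm}

By \ref{k:cover}, the section $p\mapsto\Omega_p$ lifts to a continuous map $y\mapsto\sigma_y=(Z_y,\sP_y)$ from $M$ to $\Stab^\dagger(X)$. It is equivariant for a homomorphism $\varrho\colon P\to\Aut^0\Db(X)$. The image of
\begin{equation}\label{eq:monodromy}
P\times\bZ\longrightarrow\Aut^0\Db(X),\qquad(g,k)\longmapsto\varrho(g)[2k],
\end{equation}
is the covering group in \ref{k:cover}.

\subsection{Branched covers}\label{subsec:covers}
If two distinct hyperplanes $H_\delta,H_{\delta'}$ meet at $p$, then $\delta,\delta'$ span a negative definite lattice. So $(\delta,\delta')=0$ by Condition~\eqref{O}, and the normal spaces $\bC\delta,\bC\delta'\subseteq T_p\bD$ are orthogonal.

For a set $\Sigma$ of root hyperplanes, let $\bD_\Sigma$ be the complement of their union. Let $P_\Sigma$ be its fundamental group, $M_\Sigma$ its universal cover, and $Y_\Sigma$ the metric completion of $M_\Sigma$. There is a $1$-Lipschitz projection $\varpi\colon Y_\Sigma\to\bD$. When $\Sigma$ consists of all root hyperplanes, we write $Y$ for $Y_\Sigma$.

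\begin{thm}[{\cite[Section~3]{All}}]\label{thm:Allcock}
Consider a locally finite family of complete, totally geodesic submanifolds of codimension two in an even-dimensional Hadamard manifold. Suppose that their normal spaces are mutually orthogonal wherever they meet. Then the completed universal cover of their complement is $\mathrm{CAT}(0)$. In particular, every $Y_\Sigma$ is $\mathrm{CAT}(0)$.
\end{thm}

We recall the local structure of $Y_\Sigma$; compare \cite{All} and \cite[Section~2]{FLL}. Let $b\in Y_\Sigma$ lie over $p$, and suppose that $r$ members of $\Sigma$ pass through $p$. Their meridians are independent in $H_1(\bD_\Sigma)$, so the covering is locally universal. The lift of $\exp_p$ therefore identifies a small ball around $b$ with a ball around the vertex of
$$
\widehat{\bC}^{\,r}\times\bC^{\rho-r},
$$
where $\widehat\bC$ is the completed universal cover of $\bC\setminus\{0\}$. Radial segments correspond to geodesics, and the bi-Lipschitz constant tends to $1$ as the radius tends to $0$. We call such a ball \emph{standard} if its image in $\bD$ meets only root hyperplanes through $p$.

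A standard ball and its intersection with $M_\Sigma$ are both contractible, and standard balls form a basis. By the local criterion for weak equivalences \cite[Theorem~6]{McCord},
\begin{equation}\label{eq:weak}
U\cap M_\Sigma\hookrightarrow U\text{ is a weak homotopy equivalence for every open }U\subseteq Y_\Sigma.
\end{equation}

\begin{lemma}\label{lem:geodesic}
Let $\gamma$ be a geodesic segment in $Y_\Sigma$.
\begin{enumerate}
\item\label{g:cross} The path $\varpi\gamma$ is a broken geodesic with finitely many pieces. At an interior point of $\gamma$, its two outgoing directions are opposite in the factor $\bC^{\rho-r}$. In each factor $\widehat\bC$ they have equal length and, if nonzero, make an angle of at least $\pi$.
\item\label{g:merge} If a nontrivial subsegment of $\varpi\gamma$ lies in a root hyperplane $H$, which need not belong to $\Sigma$, then all of $\varpi\gamma$ lies in $H$.
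\end{enumerate}
\end{lemma}
\begin{proof}
By uniqueness of geodesics, $\gamma$ consists of two radial segments near each of its interior points, and of one near each endpoint. Compactness gives the finiteness. After rescaling, the two radial segments form a geodesic of $\widehat\bC^{\,r}\times\bC^{\rho-r}$. Its projection to each factor is a geodesic of constant speed, which proves \ref{g:cross}. At a point over $H$, the normal direction to $H$ gives a factor $\widehat\bC$ or $\bC$ of this product. So if one radial segment lies over $H$, the other does too. This proves \ref{g:merge}.
\end{proof}

\subsection{Mass and the HN spectral sequence}\label{subsec:ss}
Let $y\in M$, and let $A_j$ be the HN factors of an object $E$ with respect to $\sigma_y$. Define
$$
m_y(E)=\sum_j|Z_y(A_j)|,\qquad w_y(E)=\sum_je^{\ii\pi\phi(A_j)}v(A_j)\in N_\bC.
$$
One may equally sum over the stable factors. The convexity statement below is \cite[Proposition~3.7]{FLL}.

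\begin{lemma}\label{lem:mass}
The vector $w_y(E)$ is continuous in $y$. The function $m_y(E)$ is differentiable, with differential $u\mapsto-\Re\langle u,w_y(E)\rangle$, and it is convex along geodesics contained in $M$.
\end{lemma}
\begin{proof}
For $y'$ near $y$, the HN filtration at $y'$ refines the one at $y$, and the phases change little. This gives the continuity. Let $B_k$ be the stable factors at $y$; they remain stable at $y'$. The refinement and the triangle inequality for mass \cite[Proposition~3.3]{Ike} give
$$
\sum_j|Z_{y'}(A_j)|\leq m_{y'}(E)\leq\sum_k|Z_{y'}(B_k)|.
$$
Both bounds have value $m_y(E)$ and the stated differential at $y$. The lower bound is convex, which implies the last claim.
\end{proof}

Now let $E,F$ have HN factors $A_j,B_k$. In a dg-enhancement, represent them by one-sided twisted complexes on these factors. Give the summand $\Hom^\bullet(A_j,B_k)$ of $\Hom^\bullet(E,F)$ the \emph{weight} $\phi(B_k)-\phi(A_j)$. Composition adds weights, and the twisting terms of the differential strictly increase them. We obtain a finite spectral sequence
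$$
\mathsf E_1(E,F)=\bigoplus_{j,k,n}\Hom^n(A_j,B_k)\ \Longrightarrow\ \Hom^*(E,F),
$$
compatible with composition.

\begin{notn}\label{notn:bars}
The \emph{level} of a nonzero class in $\Hom^n(A_j,B_k)$ is $n+\phi(B_k)-\phi(A_j)$. It lies in $[0,2]$, by semistability and Serre duality. A differential raises the weight by some \emph{length} $\ell>0$, and hence raises the level by $1+\ell$. In particular, no class of level at most $1$ is hit by a differential.

Choose a homogeneous basis of $\mathsf E_1(E,F)$ adapted to the spectral sequence. It consists of $\dim\Hom^*(E,F)$ \emph{survivors}, together with pairs that cancel. To a pair of levels $\alpha$ and $\beta+1$ we attach the \emph{bar} $[\alpha,\beta)\subseteq[0,1]$. Its length is the length of the differential. The member of level $\alpha$ is called its \emph{source}.
\end{notn}

Writing out the Euler characteristics $\chi(A_j,B_k)$ gives
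\begin{equation}\label{eq:bars}
\langle w_y(F),w_y(E)\rangle=\sum_{\text{survivors}}e^{\ii\pi d}+\sum_{\text{bars}}\left(e^{\ii\pi\alpha}-e^{\ii\pi\beta}\right),
\end{equation}
where $d$ denotes the level of a survivor. Every term of the second sum has positive real part.

Suppose that $S$ is stable. The spectral sequences of $(S,E)$ and $(E,S)$ come from applying $\Hom^*(S,-)$ and $\Hom^*(-,S)$ to the HN filtration of $E$, so they are Serre dual. A survivor of level $d$ corresponds to one of level $2-d$, and a bar $[\alpha,\beta)$ corresponds to $[1-\beta,1-\alpha)$.

Let $d_1\leq\dots\leq d_n$ be the levels of the survivors of $(S,E)$. The numbers $d_k+\phi(S)$ are the jumps of the filtration of $\bigoplus_l\Hom(S,E[l])$ by maps factoring through an object of $\sP_y([\phi,\infty))$. Therefore, like $\phi^\pm(E)$, they are $1$-Lipschitz for Bridgeland's distance between slicings.

\section{Proof of Main Theorems}
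Section~\ref{subsec:O} discusses Condition~\eqref{O}. In Section~\ref{subsec:free} we study the subgroups of $P$. In Section~\ref{subsec:Bri} we show that \eqref{eq:monodromy} is an isomorphism. The main theorems are deduced in Section~\ref{subsec:end}.

\subsection{Condition (O)}\label{subsec:O}

\begin{eg}\label{eg:O}
Suppose that $\NS(X)=L(q)$, where $L$ is an even lattice and $q\equiv2\pmod3$ is a prime. A root $(r,c,s)$ then satisfies $rs\equiv1\pmod q$. So the product of two roots $(r,c,s)$ and $(r',c',s')$ is congruent to $-(t+t^{-1})$, where $t=rs'$. Since $t^2+t+1$ has no zero modulo $q$, Condition~\eqref{O} holds.

Every even lattice of signature $(1,\rho-1)$ with $\rho\leq10$ is the N\'eron--Severi lattice of a K3 surface \cite[Corollary~2.9]{Mor}. The case $q=2$ includes the very general $(2,2,2)$-surface. It also includes the cover of a very general Enriques surface, whose N\'eron--Severi lattice is $U(2)\oplus E_8(-2)$.
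\end{eg}

\begin{lemma}\label{lem:nocurves}
Under Condition~\eqref{O}, no root is orthogonal to $e$. In particular, $X$ has no $(-2)$-curves, its effective divisors are nef, and its ample cone is the positive cone.
\end{lemma}
\begin{proof}
If $(0,c,s)$ is a root, then $(0,c,-1)$ and $(1,0,1)$ are roots with product $1$.
\end{proof}

\subsection{Forgetting hyperplanes}\label{subsec:free}
Fix a finite set $\Sigma$ of root hyperplanes, and a root hyperplane $H\notin\Sigma$. Then
$$
K:=\ker\left(P_{\Sigma\cup\{H\}}\to P_\Sigma\right)=\pi_1\left(M_\Sigma\setminus\varpi^{-1}(H)\right).
$$
We call the connected components of $\varpi^{-1}(H)\subseteq Y_\Sigma$ \emph{sheets}.

\subsubsection{Lemmas}

\begin{lemma}\label{lem:sheets}
\begin{enumerate}
\item\label{s:convex} Sheets are closed and convex. Within any bounded subset of $Y_\Sigma$, distinct sheets are a uniformly positive distance apart.
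\item\label{s:ray} A geodesic from a point outside a sheet $C$ to a point of $C$ meets $C$ only at its end.
\item\label{s:circle} If an open convex set $V$ meets a sheet $C$, then $\pi_1(V\setminus C)\cong\bZ$, generated by a meridian.
\end{enumerate}
\end{lemma}
\begin{proof}
The reflection in $H$ preserves every root hyperplane meeting $H$. So it lifts to an isometry of each standard ball centered on a sheet, and the fixed locus of the lift is the part of the ball lying over $H$. Thus a sheet is closed, connected and locally convex, and hence convex \cite[II.4.14]{BH}. A standard ball meets at most one sheet. Cover the closure of the image of a bounded set by finitely many images of standard balls; a Lebesgue number of this cover gives the separation in \ref{s:convex}.

If the geodesic in \ref{s:ray} met $C$ earlier, it would have a subsegment in $C$. By Lemma~\ref{lem:geodesic}\ref{g:merge} it would then lie in $C$, a contradiction.

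By \ref{s:ray}, geodesic contraction towards a point of $V\cap C$ preserves $V\setminus C$ until the last moment. So $V\setminus C$ is weakly equivalent to the complement of $C$ in a small standard ball, which is homotopy equivalent to a circle.
\end{proof}

\begin{lemma}\label{lem:free}
For any finite set of sheets $J=\{C_1,\dots,C_k\}$, the group
$$
K_J:=\pi_1\Big(M_\Sigma\setminus\bigcup_jC_j\Big)
$$
is free.
\end{lemma}
\begin{proof}
By \eqref{eq:weak} we may work with $U=Y_\Sigma\setminus\bigcup_jC_j$. Since sheets have codimension two, \eqref{eq:weak} also shows that $U$ meets every nonempty open convex set in a path connected set.

Choose $p_0\in U$, and put $f=d(p_0,-)$ and $U_R=U\cap\{f<R\}$. For $j\geq1$, let $p_j$ be the point of $C_j$ nearest to $p_0$. We show that $f$ behaves like a Morse function with critical points $p_0,\dots,p_k$.

Put $C_0=\emptyset$. For $0\leq j\leq k$, consider the $1$-Lipschitz function
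$$
\lambda_j(z)=\tfrac12\min\Big\{d\big(z,\{p_0,\dots,p_k\}\big),\ d\Big(z,\bigcup_{l\neq j}C_l\Big),\ \max\{f(z)-f(p_j),0\}\Big\}.
$$
Let $h_j$ move $z$ a distance $\lambda_j(z)$ along the geodesic towards $p_j$. This motion stays in $U$: it is too short to reach $C_l$ for $l\neq j$, and it avoids $C_j$ by Lemma~\ref{lem:sheets}\ref{s:ray}. By convexity, $f$ never exceeds its initial value during the motion, and
\begin{equation}\label{eq:drop}
f(h_j(z))\leq f(z)-\frac{2\lambda_j(z)^2}{d(z,p_j)}\qquad(z\neq p_j).
\end{equation}
So $h=h_k\circ\dots\circ h_0$ is homotopic to the identity through maps preserving every $U_R$.

We claim that for all $R,\eta>0$ there is $c>0$ such that
\begin{equation}\label{eq:uniform}
f(h(z))\leq f(z)-c\quad\text{for all }z\in U_R\text{ with }d(z,\{p_0,\dots,p_k\})\geq\eta.
\end{equation}
First, $\max_j\lambda_j(z)$ has a lower bound $c'>0$ on this set. Indeed, suppose that $z$ is sufficiently close to some $C_j$. Then it is bounded away from the other sheets, by Lemma~\ref{lem:sheets}\ref{s:convex}. Moreover $f(z)-f(p_j)$ is bounded away from zero, because
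$$
f(q)^2\geq f(p_j)^2+d(q,p_j)^2\qquad\text{for }q\in C_j.
$$
This bounds $\lambda_j(z)$ from below. For all other $z$, the number $\lambda_0(z)$ is bounded below. Since the $\lambda_j$ are $1$-Lipschitz, one of the $k+1$ successive motions of $z$ has length at least $c'/(k+1)$. Now \eqref{eq:uniform} follows from \eqref{eq:drop}.

Next we show that $\pi_1(U_R)$ is free for all $R$. This is clear for small $R$. Assume that it holds for all $R<R_0$; it suffices to prove it for $R_0\leq R\leq R_0+\epsilon$, for some $\epsilon>0$. For each $j$ with $f(p_j)=R_0$, choose a ball $D_j$ around $p_j$ meeting no sheet other than $C_j$, with the $D_j$ pairwise disjoint. We have $d(h(z),p_j)\leq(3/2)^{k+1}d(z,p_j)$. Choose $\eta$ small, and then $\epsilon$ small. By \eqref{eq:uniform}, $h$ maps $U_R$ into
$$
W=U_{R_0-\epsilon}\cup\bigcup_{f(p_j)=R_0}(D_j\cap U_R)\ \subseteq\ U_R.
$$
The group $\pi_1(D_j\cap U_R)$ is trivial if $R=R_0$, and is $\bZ$ otherwise by Lemma~\ref{lem:sheets}\ref{s:circle}. Each intersection $D_j\cap U_{R_0-\epsilon}$ is a nonempty intersection of two balls, hence contractible. By van Kampen's theorem, $\pi_1(W)$ is free. Since $h$ is homotopic to the identity of $U_R$, the group $\pi_1(U_R)$ embeds in $\pi_1(W)$, and so it is free.

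Finally, let $R>\max_jf(p_j)$. By \eqref{eq:uniform}, every compact subset of $U$ is mapped into $U_R$ by a power of $h$. Hence $\pi_1(U)\cong\pi_1(U_R)$.
\end{proof}

\begin{lemma}\label{lem:residual}
\begin{enumerate}
\item\label{r:P} Every nontrivial element of $P$ has nontrivial image in $P_{\Sigma'}$ for some finite $\Sigma'$.
\item\label{r:K} Every nontrivial element of $K$ has nontrivial image in $K_J$ for some finite $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $1\neq g\in P$ and $y\in M$. Let $\gamma$ be the geodesic from $y$ to $gy$ in $Y$, and let $\Sigma'$ be the finite set of hyperplanes met by $\varpi\gamma$. The natural equivariant map $Y\to Y_{\Sigma'}$ is a local isometry near $\gamma$. The image of $\gamma$ is thus a nonconstant local geodesic in a $\mathrm{CAT}(0)$ space, so its endpoints are distinct. This proves \ref{r:P}.

For \ref{r:K}, let $Y^J$ be the completed universal cover of $M_\Sigma\setminus\bigcup_{C\in J}C$. The meridians of the sheets in $J$ have infinite order in $K_J$, by Lemma~\ref{lem:sheets}\ref{s:circle}. So $Y^J$ is locally isometric to $Y_{\Sigma\cup\{H\}}$ over these sheets, and to $Y_\Sigma$ elsewhere. It is simply connected, by the argument for \eqref{eq:weak}. By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, it is $\mathrm{CAT}(0)$.

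Now let $1\neq g\in K$ and $y\in M_{\Sigma\cup\{H\}}$. The geodesic from $y$ to $gy$ projects to a compact path in $Y_\Sigma$, which meets a finite set $J$ of sheets. The map $Y_{\Sigma\cup\{H\}}\to Y^J$ is a local isometry near this geodesic, and we conclude as before.
\end{proof}

\subsubsection{Subgroups of $P$}

\begin{prop}\label{prop:P}
Let $G\subseteq P$ be a subgroup.
\begin{enumerate}
\item If $G$ does not contain $F_2$, then $G$ is poly-$\bZ$ of Hirsch length at most $\rho$.
\item If $G$ is nontrivial and finitely generated, then $G$ surjects onto $\bZ$.
\end{enumerate}
\end{prop}
\begin{proof}
Note that the property of not containing $F_2$ passes to subgroups and quotients.

Let $A\subseteq K$ be a nontrivial subgroup without $F_2$. Its image in each free group $K_J$ is trivial or infinite cyclic. By Lemma~\ref{lem:residual}\ref{r:K}, it is infinite cyclic for some $J_0$. For $J\supseteq J_0$, the surjection between the two images is then an isomorphism. Applying Lemma~\ref{lem:residual}\ref{r:K} again, we find $A\cong\bZ$.

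Suppose that $G$ does not contain $F_2$, and let $G_\Sigma$ be its image in $P_\Sigma$, for $\Sigma$ finite. Forgetting the hyperplanes one at a time gives a normal series of $G_\Sigma$ whose factors are trivial or $\bZ$. So $G_\Sigma$ is poly-$\bZ$, and its Hirsch length equals its cohomological dimension. The manifold $\bD_\Sigma$ is aspherical, by Theorem~\ref{thm:Allcock} and \eqref{eq:weak}. It is Stein of dimension $\rho$, so it has the homotopy type of a CW complex of dimension at most $\rho$. Hence the Hirsch length of $G_\Sigma$ is at most $\rho$.

Choose $\Sigma$ for which this length is maximal. For finite $\Sigma'\supseteq\Sigma$, the kernel of $G_{\Sigma'}\to G_\Sigma$ is finite and torsion-free, hence trivial. By Lemma~\ref{lem:residual}\ref{r:P}, $G\cong G_\Sigma$. This proves (i).

For (ii), choose a minimal finite set of hyperplanes for which the image of $G$ is nontrivial, and write it as $\Sigma\cup\{H\}$. This image lies in $K$. So $G$ surjects onto a nontrivial subgroup of some free group $K_J$, and hence onto $\bZ$.
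\end{proof}

\subsection{The group $\Aut^0\Db(X)$}\label{subsec:Bri}

\subsubsection{Mass near the boundary}
Fix a nonzero object $E$, and abbreviate $m_y=m_y(E)$ and $w_y=w_y(E)$. We extend the mass to a lower semicontinuous function on $Y$ by
$$
\overline m(b)=\liminf_{M\ni y\to b}m_y.
$$
Fix $b\in Y$ over $p\in\bD$. Let $\pm\delta_1,\dots,\pm\delta_r$ be the roots orthogonal to $p$; the case $r=0$ is allowed. We have an orthogonal decomposition
\begin{equation}\label{eq:decomp}
N_\bC=p_\bC\oplus\bC\delta_1\oplus\dots\oplus\bC\delta_r\oplus T.
\end{equation}

Fix a norm on $N_\bR$ that is at least $1$ on $N\setminus\{0\}$. By \eqref{eq:norm}, there is $c_0>0$ such that $|Z_q(v)|\geq c_0\|v\|$ for all $q$ near $p$ and all $v\in N\setminus\{\pm\delta_i\}$ with $v^2\geq-2$; see \cite[Lemma~2.7]{FLL}. We work in a standard ball around $b$ on which this holds and $|Z(\delta_i)|<c_0$. Call a stable object \emph{light} if its class is some $\pm\delta_i$, and \emph{heavy} otherwise.

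\begin{lemma}\label{lem:light}
There are spherical objects $S_i$ of class $\delta_i$ that are stable at every point of $M$ in this ball. The light objects are their shifts, and $\Hom^*(S_i,S_j)=0$ for $i\neq j$.
\end{lemma}
\begin{proof}
A semistable object of class $\delta_i$ has only light stable factors. Since the $\delta_j$ are independent, it is stable. Choose such an object $S_i$ at one point, by Theorem~\ref{thm:known}\ref{k:exist}. The locus where $S_i$ is stable is both open and closed, so it is everything.

Two nonisomorphic stable objects of equal phase have morphisms only in degree $1$. As $\chi(S_i,S_i)=2$, every light object is therefore a shift of some $S_i$. For $i\neq j$, we can wind around $H_{\delta_i}$ until $S_i$ and $S_j$ have equal phase. Then $\chi(S_i,S_j)=0$ gives the vanishing.
\end{proof}

\begin{notn}
A \emph{direction} at $b$ is a triple $u=(a,\theta,u_T)\in\bR_{>0}^r\times\bR^r\times T$. It is a lift of the tangent vector
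$$
-\sum_ia_ie^{\ii\pi\theta_i}\delta_i+u_T,\qquad\text{so that}\quad|u|^2=2\sum_ia_i^2+|u_T|^2 .
$$
Let $y(t,u)\in M$, for small $t>0$, be the corresponding ray from $b$. Along it,
$$
Z(\delta_i)=2ta_ie^{\ii\pi\theta_i}+O(t^2).
$$
After an even shift of $S_i$, its phase is $\theta_i+O(t)$. For $s\in[-\infty,\infty]$, let $\kappa(s)$ be the point of $[0,2]$ nearest to $s$.
\end{notn}

\begin{lemma}\label{lem:limits}
The following statements hold at $y=y(t,u)$ as $t\to0$.
\begin{enumerate}
\item\label{l:bounded} The number and the classes of the stable factors of $E$ are bounded, uniformly for $u$ in a compact set.
\item\label{l:limit} We have $m_y\to\overline m(b)$. The vector $w_y$ tends to a limit $w(\theta)$ depending only on $\theta$, whose component $w_T\in T$ is independent of $\theta$.
\item\label{l:deriv} Put $\zeta_i(\theta)=\langle w(\theta),e^{\ii\pi\theta_i}\delta_i\rangle$. Then $\frac{d}{dt}m_y$ tends to
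$$
D(u)=\sum_ia_i\Re\zeta_i(\theta)-\Re\langle u_T,w_T\rangle.
$$
\item\label{l:levels} Let $n_i=\dim\Hom^*(S_i,E)$. There are $\xi_{i,1}\leq\dots\leq\xi_{i,n_i}$ in $[-\infty,\infty]$, independent of $u$, such that the levels of the survivors of $(S_i,E)$ tend to the numbers $\kappa(\xi_{i,k}-\theta_i)$. If $n_i>0$, then $\xi_{i,1}<\infty$ and $\xi_{i,n_i}>-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of \ref{l:bounded}--\ref{l:deriv}]
By Lemma~\ref{lem:mass}, $\frac d{dt}m_y$ is the sum of $\frac d{dt}|Z(A)|$ over the stable factors $A$. A heavy factor contributes at least $-C|u|\,|Z(A)|$, for a fixed constant $C$. A shift of $S_i$ contributes at least $2a_i$, by convexity of $|Z(\delta_i)|$. In particular,
\begin{equation}\label{eq:gronwall}
\tfrac d{dt}m_y\geq-C|u|\,m_y.
\end{equation}
So $m_y$ stays bounded as $t\to0$, which bounds the heavy factors. By convexity, $\frac d{dt}m_y$ is bounded above as $t\to0$, which bounds the number of light factors. This proves \ref{l:bounded}.

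We will repeatedly use the following consequence of connectedness. Let $Q$ be a compact connected set of directions. Suppose that a continuous function of $(t,u)\in(0,t_0]\times Q$ approaches a uniformly discrete set as $t\to0$, uniformly in $u$. Then it converges to a single element of that set.

By \ref{l:bounded}, only finitely many lists of classes of stable factors occur over $Q$, and heavy classes have $Z_p(v)\neq0$. Light factors contribute $o(1)$ to $m_y$, and nothing to the $T$-component of $w_y$. So the observation applies to both of these functions. It also applies to $w_y$ itself if $\theta$ is constant on $Q$. The common limit of $m_y$ along all rays equals $\overline m(b)$, by \eqref{eq:gronwall}. This proves \ref{l:limit}, and \ref{l:deriv} follows from Lemma~\ref{lem:mass}.
\end{proof}

\begin{proof}[Proof of \ref{l:levels}]
Along a smooth path in $M$, the slicing moves no faster than the supremum of the speeds of the phases of stable objects. Indeed, $\phi^\pm$ of any object locally lies between the phases of finitely many stable factors. For heavy objects, these speeds are bounded by a constant times the speed of the path. Hence the slicings at $y(t,u)$ and $y(t,u')$ have distance at most $\max_i|\theta_i-\theta_i'|+o(1)$.

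Work over a compact box $Q$ of directions. There is a discrete set $\Xi=\Xi+1\subseteq\bR$ such that the phases of all heavy factors of $E$ approach $\Xi$. Let $d_k$ be the $k$-th smallest level of a survivor of $(S_i,E)$. By Lemma~\ref{lem:light}, an HN factor that contributes a level in $(0,2)$ has a heavy stable factor. So $d_k$ converges along each ray, to a value
$$
\overline d_k\in\{0,2\}\cup(\Xi-\theta_i).
$$
By the Lipschitz property at the end of Section~\ref{subsec:ss}, $\overline d_k$ is a continuous function of $\theta$ alone. It is therefore independent of $\theta_j$ for $j\neq i$, and it has slope $-1$ in $\theta_i$ wherever its value is in $(0,2)$. Since $Q$ is arbitrary, $\overline d_k=\kappa(\xi_{i,k}-\theta_i)$ for some $\xi_{i,k}\in[-\infty,\infty]$.

In the same way, $\phi^\pm(E)$ converge to continuous functions $\overline\phi^\pm$ of $\theta$. Suppose that $\Hom(S_i,E[l])\neq0$. Then
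$$
\overline\phi^++l\geq\theta_i\qquad\text{and}\qquad\overline\phi^-+l\leq\theta_i+2.
$$
So, with the other $\theta_j$ fixed, neither function is constant in $\theta_i$. Taking $Q$ large, we find $\theta_i$ with $\overline\phi^+\notin\Xi\cup\bigcup_{j\neq i}(\theta_j+\bZ)$. For small $t$, the top HN factor of $E$ is then built from a shift of $S_i$. This gives a survivor of level $0$, so $\xi_{i,1}<\infty$. The same argument for $\overline\phi^-$ gives a survivor of $(E,S_i)$ of level $0$, and hence a survivor of $(S_i,E)$ of level $2$. So $\xi_{i,n_i}>-\infty$.
\end{proof}

We denote the limiting contribution of the survivors to $\zeta_i(\theta)$ by
$$
\zeta_i^\infty(\theta)=\sum_ke^{\ii\pi\kappa(\xi_{i,k}-\theta_i)}.
$$
By \eqref{eq:bars}, we have $\Re\zeta_i(\theta)\geq\Re\zeta_i^\infty(\theta)$.

\subsubsection{Injectivity}

\begin{prop}\label{prop:convex}
For every nonzero object $E$, the function $\overline m$ is convex along every geodesic of $Y$ whose endpoints lie in $M$.
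\end{prop}
\begin{proof}
By Lemma~\ref{lem:geodesic}, the geodesic leaves $M$ at only finitely many points. At such a point, its outgoing directions have the form
$$
u^\pm=(a,\theta^\pm,\pm u_T),\qquad a_i>0,\qquad|\theta_i^+-\theta_i^-|\geq1.
$$
In view of Lemmas~\ref{lem:mass} and \ref{lem:limits}, it remains to check that $D(u^+)+D(u^-)\geq0$. We have
$$
D(u^+)+D(u^-)\geq\sum_{i,k}a_i\left(\cos\pi\kappa(\xi_{i,k}-\theta_i^+)+\cos\pi\kappa(\xi_{i,k}-\theta_i^-)\right).
$$
Each bracket is nonnegative. This is clear if one of the two values of $\kappa$ is $0$ or $2$. Otherwise the two values $s<s'$ satisfy $1<s+1\leq s'<2$, and then $\cos\pi s'\geq-\cos\pi s$.
\end{proof}

\begin{cor}\label{cor:inj}
The homomorphism \eqref{eq:monodromy} is injective.
\end{cor}
\begin{proof}
Suppose that $\varrho(g)$ is a shift. Choose $p\in\bD^\circ$ spanned by classes $v_1,v_2\in N$, and a point $y\in M$ over $p$. By Theorem~\ref{thm:known}\ref{k:exist}, there are $\sigma_y$-semistable objects $E_j$ of class $v_j$. Then
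$$
m_{gy}(E_j)=m_y(E_j)=\sqrt{v_j^2}.
$$
By Proposition~\ref{prop:convex}, $|Z_q(v_j)|^2\leq v_j^2$ for every $q$ on the projection of the geodesic from $y$ to $gy$. By \eqref{eq:norm}, this forces $v_1,v_2\in q$, so $q=p$. The geodesic is therefore constant, and $g=1$.
\end{proof}

\subsubsection{Surjectivity}
Let $\Phi\in\Aut^0\Db(X)$. Since stability is open and $M$ is separable, only countably many spherical objects $S$ are stable for some $\sigma_y$. Choose $x\in X$ such that the cohomology sheaves of all the objects $\Phi^{-1}(S)$ are locally free at $x$, and put
$$
E=\Phi(\cO_x).
$$
Near $x$, each $\Phi^{-1}(S)$ is a sum of shifts of $\cO_X$. Consequently,
\begin{equation}\label{eq:general}
\text{every composition }E\to S[k]\to E[n]\text{ with }n\neq2\text{ vanishes.}
\end{equation}

The pair $(E,E)$ has four survivors. The identity has level $0$. The generator of $\Hom^2(E,E)$ has level $2$: by Serre duality it factors through $A[2]\to E[2]$, where $A$ is the top HN factor, so its weight is nonnegative.

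Fix $b\in Y$, and keep the notation of Lemma~\ref{lem:limits}.

\begin{lemma}\label{lem:product}
Fix a direction $u$ and $0<\eta<1$. At $y(t,u)$, the dimensions of the spaces $\mathsf E_1(S_i,E)$ are bounded as $t\to0$. For small $t$, the composition map
$$
\bigoplus_i\mathsf E_1(S_i,E)\otimes\mathsf E_1(E,S_i)\longrightarrow\mathsf E_1(E,E)
$$
is injective in total level less than $1-\eta$.
\end{lemma}
\begin{proof}
Choose $t_0$ so small that the slicings at $y(t,u)$, for $t\leq t_0$, are within $1/4$ of the slicing at $y_0=y(t_0,u)$. An HN factor $A$ of $E$ at $y(t,u)$ then satisfies $m_{y_0}(A)\leq\sqrt2\,|Z_{y_0}(A)|$. This is bounded by Lemma~\ref{lem:limits}\ref{l:bounded}, so Theorem~\ref{thm:known}\ref{k:hom} gives the first claim.

Let $A,B$ be shifts of HN factors of $E$ with $0\leq\phi(A)-\phi(B)<1-\eta$. For each $i$, at most one shift $S_i'$ of $S_i$ has phase in $[\phi(B),\phi(A)]$. Consider the coevaluation map
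$$
B\longrightarrow W=\bigoplus_iS_i'\otimes\Hom(B,S_i')^\vee,
$$
where the sum runs over those $i$ for which $S_i'$ exists. We must show that $\Hom(W,A)\to\Hom(B,A)$ is injective.

Put $\psi=\phi(B)-\eta/2$. The objects $A,B,W$ lie in the heart $\sA=\sP_y((\psi,\psi+1])$. Let $F$ be the cokernel of $B\to W$ in $\sA$, and suppose that $\Hom(F,A)\neq0$. Then $F$ has a stable quotient $F'$ of phase at most $\phi(A)$. As $F'$ is a quotient of $W$, its phase is at least $\phi(B)$. The function $\Im(e^{-\ii\pi\psi}Z)$ is additive and nonnegative on $\sA$, so
$$
|Z(F')|\sin(\pi\eta/2)\leq m_y(W).
$$
The right side tends to $0$ by the first claim. So for small $t$, the object $F'$ is light, and hence equal to some $S_i'$. We obtain a nonzero map $W\to S_i'$ vanishing on $B$. This is impossible, since $\Hom(W,S_i')\to\Hom(B,S_i')$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:theta}
There is $\theta\in\bR^r$ such that $\zeta_i^\infty(\theta)\in\bR_{\leq0}$ for all $i$.
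\end{lemma}
\begin{proof}
Since $\zeta_i^\infty$ depends only on $\theta_i$, we treat each $i$ separately and drop it from the notation. We may assume that $n>0$.

Suppose that, for some $\theta$, two limiting levels of survivors of $(S,E)$ differ by more than $1$. By duality, there are survivors of $(S,E)$ and $(E,S)$ whose levels add up to less than $1-\eta$, for some $\eta>0$ and all small $t$. Their product is nonzero in $\mathsf E_1(E,E)$ by Lemma~\ref{lem:product}. It is a permanent cycle and cannot be hit. So some composition $E\to S[k]\to E[l]$ is nonzero of level less than $1$. This contradicts \eqref{eq:general}, because $\Hom^2(E,E)$ has level $2$.

Hence $\kappa(\xi_n-\theta)-\kappa(\xi_1-\theta)\leq1$ for all $\theta$. Since $\xi_1<\infty$ and $\xi_n>-\infty$, all $\xi_k$ are finite and $\xi_n-\xi_1\leq1$. So we can write
$$
\sum_ke^{\ii\pi\xi_k}=c\,e^{\ii\pi\xi},\qquad c\geq0,\quad\xi\in[\xi_1,\xi_n].
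$$
For $\theta=\xi-1$, all the numbers $\xi_k-\theta$ lie in $[0,2]$, and $\zeta^\infty(\theta)=-c$.
\end{proof}

The next inequality is in the spirit of Mukai's lemma, with a correction term for the light objects.

\begin{lemma}\label{lem:key}
For every $\theta\in\bR^r$,
$$
\langle w(\theta),w(\theta)\rangle\geq\frac12\sum_i\left|\zeta_i(\theta)-\zeta_i^\infty(\theta)\right|^2.
$$
\end{lemma}
\begin{proof}
Fix $\eta>0$ and a direction $u$ with the given $\theta$, and work at $y=y(t,u)$ for small $t$. For $0\leq s<1$, let $V_s\subseteq\mathsf E_1(E,E)$ be spanned by the homogeneous classes of some level $d\leq s$ on which all differentials of length at most $s-d$ vanish. Then $\dim V_s$ is the number of bars of $(E,E)$ containing $s$, plus the number of survivors of level at most $s$. Therefore
$$
\pi\int_0^1\dim V_s\,\sin\pi s\,ds=\sum_{\text{bars}}(\cos\pi\alpha-\cos\pi\beta)+\sum_{\substack{\text{survivors}\\ d<1}}(1+\cos\pi d).
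$$
There are four survivors, and one of them has level $2$. Comparing with \eqref{eq:bars}, we obtain
\begin{equation}\label{eq:Vs}
\langle w_y,w_y\rangle\geq\pi\int_0^1\dim V_s\,\sin\pi s\,ds-2=\pi\int_0^1(\dim V_s-1)\sin\pi s\,ds.
\end{equation}

We now exhibit elements of $V_s$. Let $I=[\alpha,\beta)$ and $I'=[\alpha',\beta')$ be an ordered pair of bars of $(S_i,E)$, possibly equal, and let $\ell$ be the smaller of their lengths. Multiply the source of $I$ with the source of the bar of $(E,S_i)$ dual to $I'$. The product has level $1+\alpha-\beta'$. By the Leibniz rule, all differentials of length less than $\ell$ vanish on it. So it belongs to $V_s$ whenever
$$
\beta'-\alpha-\ell<1-s\leq\beta'-\alpha.
$$
For $s<1-\eta$, these products are linearly independent as $i,I,I'$ vary, by Lemma~\ref{lem:product}. The identity also belongs to $V_s$, and it is not in their span. Otherwise every HN factor would be a summand of a sum of light objects, whereas $v(E)=e$ is not in the negative definite span of the $\delta_i$.

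Substitute $\tau=1-s$ in \eqref{eq:Vs}. Since $\sin\pi\tau\leq0$ on $[-1,0]$, and the number of bars of $(S_i,E)$ is bounded, we get
\begin{equation}\label{eq:pairs}
\langle w_y,w_y\rangle\geq\sum_i\sum_{I,I'}\pi\int_{\beta'-\alpha-\ell}^{\beta'-\alpha}\sin\pi\tau\,d\tau-O(\eta^2),
\end{equation}
with a constant independent of $t$. The numbers $\beta'-\alpha-\ell$ and $\alpha'-\beta+\ell$ are equal to $\alpha'-\alpha$ and $\beta'-\beta$ in some order. So the terms of $(I,I')$ and $(I',I)$ add up to
\begin{align*}
&\cos\pi(\alpha'-\alpha)+\cos\pi(\beta'-\beta)-\cos\pi(\beta'-\alpha)-\cos\pi(\beta-\alpha')\\
&\qquad=\Re\left((e^{\ii\pi\alpha}-e^{\ii\pi\beta})\,\overline{(e^{\ii\pi\alpha'}-e^{\ii\pi\beta'})}\right).
\end{align*}
The inner sum in \eqref{eq:pairs} is thus $\frac12\left|\sum_I(e^{\ii\pi\alpha}-e^{\ii\pi\beta})\right|^2$. By \eqref{eq:bars}, it tends to $\frac12|\zeta_i(\theta)-\zeta_i^\infty(\theta)|^2$. Let $t\to0$, and then $\eta\to0$.
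\end{proof}

\begin{prop}\label{prop:inf}
We have $\inf_{y\in M}m_y(E)=0$.
\end{prop}
\begin{proof}
Let $\epsilon>0$. The function $\overline m$ is nonnegative and lower semicontinuous on the complete space $Y$. By Ekeland's variational principle, there is $b\in Y$ with
$$
\overline m(z)\geq\overline m(b)-\epsilon\,d(b,z)\qquad\text{for all }z\in Y.
$$
So $D(u)\geq-\epsilon|u|$ for all directions $u$ at $b$. For fixed $\theta$, the function $D$ is linear in $(a,u_T)$. Hence
$$
|w_T|\leq\epsilon\qquad\text{and}\qquad\Re\zeta_i(\theta)\geq-\sqrt2\,\epsilon.
$$

For $y\in M$ over $q$, the definition of $w_y$ gives $(w_y,\overline{\Omega_q})=m_y$. In the limit, $(w(\theta),\overline{\Omega_p})=\overline m(b)$. Since $(\Omega_p,\overline{\Omega_p})=2$, the decomposition \eqref{eq:decomp} and the Cauchy--Schwarz inequality on $p_\bC$ give
$$
\langle w(\theta),w(\theta)\rangle\leq-\tfrac12\overline m(b)^2+\tfrac12\sum_i|\zeta_i(\theta)|^2+|w_T|^2.
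$$
Choose $\theta$ as in Lemma~\ref{lem:theta}, and write $\zeta_i^\infty(\theta)=-c_i$ with $c_i\geq0$. By Lemma~\ref{lem:key},
$$
\tfrac12\overline m(b)^2\leq|w_T|^2-\sum_i\left(c_i\Re\zeta_i(\theta)+\tfrac12c_i^2\right)
\leq\epsilon^2+\sum_i\left(\s\sqrt2\,\epsilon c_i-\tfrac12c_i^2\right)\leq(1+\rho)\epsilon^2.
$$
As $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\begin{cor}\label{cor:iso}
The homomorphism \eqref{eq:monodromy} is an isomorphism $P\times\bZ\cong\Aut^0\Db(X)$.
\end{cor}
\begin{proof}
By Corollary~\ref{cor:inj}, it remains to show that $\Phi$ is in the image. Choose $y$ with $m_y(E)<\frac12$. Then $|Z_y(e)|<\frac12$. The class $v$ of any stable factor of $E$ satisfies $|Z_y(v)|<\frac12$ and $v^2\geq-2$. By \eqref{eq:norm},
$$
|(v,e)|\leq|Z_y(v)|\,|Z_y(e)|+|v^\perp|\,|e^\perp|<\tfrac14+\tfrac32\cdot\tfrac12=1.
$$
So $(v,e)=0$, and no stable factor is spherical by Lemma~\ref{lem:nocurves}. By Theorem~\ref{thm:known}\ref{k:Mukai}, $E$ is stable.

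Up to a scalar, the central charge of $\sigma_y$ is $\exp(B+\ii\omega)$, with $\omega^2=|Z_y(e)|^{-2}>4$. The class $\omega$ is ample by Lemma~\ref{lem:nocurves}. By Theorem~\ref{thm:known}\ref{k:cover} and \ref{k:geom}, after composing $\Phi$ with an element of the image of \eqref{eq:monodromy}, we have $\Phi(\cO_x)\cong\cO_{x'}$ for some $x'\in X$.

Let $z\neq x$ and $F=\Phi(\cO_z)$. The support of $F$ misses $x'$, so its cohomology sheaves $\mathcal H^j$ are torsion. Their first Chern classes are effective or zero, hence nef. So every nonzero $\mathcal H^j$ satisfies
$$
\dim\Ext^1(\mathcal H^j,\mathcal H^j)\geq c_1(\mathcal H^j)^2+2\geq2.
$$
On a smooth surface, the terms $\Ext^1(\mathcal H^j,\mathcal H^j)$ survive in the spectral sequence computing $\Ext^1(F,F)\cong\bC^2$. Thus $F$ is a shift of a sheaf of class $e$, that is, of a skyscraper sheaf. It follows that $\Phi$ is standard \cite[Corollaries~5.23 and 6.14]{Huy}. Automorphisms of a K3 surface act faithfully on cohomology, so a standard element of $\Aut^0\Db(X)$ is an even shift.
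\end{proof}

\subsection{Proof of Theorems~\ref{thm:Tits} and \ref{thm:Torelli}}\label{subsec:end}

\begin{cor}[= Theorem~\ref{thm:Torelli}]
A subgroup of $\Aut^0\Db(X)$ without $F_2$ is poly-$\bZ$ of Hirsch length at most $\rho+1$. A nontrivial finitely generated subgroup surjects onto $\bZ$.
\end{cor}
\begin{proof}
By Corollary~\ref{cor:iso}, we may regard the subgroup as a subgroup of $P\times\bZ$. Its projection to $P$ has trivial or infinite cyclic kernel. Apply Proposition~\ref{prop:P} to the image.
\end{proof}

\begin{cor}[= Theorem~\ref{thm:Tits}]
Every subgroup of $\Aut\Db(X)$ is virtually polycyclic or contains $F_2$. The same holds for a very general Enriques surface.
\end{cor}
\begin{proof}
Let $G\subseteq\Aut\Db(X)$ be a subgroup without $F_2$. Its image in $\mathrm{GL}(H^*(X,\bZ))$ is virtually solvable by Tits' theorem \cite{Tits}. By Mal'cev's theorem, solvable subgroups of $\mathrm{GL}_n(\bZ)$ are polycyclic. The kernel $G\cap\Aut^0\Db(X)$ is polycyclic by Theorem~\ref{thm:Torelli}. Hence $G$ is virtually polycyclic.

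Now let $X/\iota$ be a very general Enriques surface. Its K3 cover $X$ satisfies Condition~\eqref{O}, by Example~\ref{eg:O}. Let $\Gamma\subseteq\Aut\Db(X)$ be the centralizer of $\iota^*$. Lifting to the canonical cover defines a homomorphism
$$
\Aut\Db(X/\iota)\longrightarrow\Gamma/\langle\iota^*\rangle,
$$
whose kernel is the group of order two generated by tensoring with the canonical bundle \cite{BrM,MMS}. The conclusion for $\Gamma$ is inherited by quotients by finite groups, by subgroups, and by extensions with finite kernel.
\end{proof}

\end{document}
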